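# Capacity of one-dimensional molecular communication channels with a mixture of active and passive molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In molecular communication (MC), a message can be written into the times at which molecules are released. Dewan and Sarkar simulated such a channel on a one-dimensional lattice with exclusion, where a fraction $f_a$ of the molecules is self-propelled and the rest diffuse. They found a mutual information (MI) that grows as $f_a^3$ and does not depend on the channel length $L$, and concluded that mixtures are better than relays over long distances. We determine the Shannon capacity of this channel, with continuous-time hopping, to leading order in $L$. For every fixed $0<f_a<1$, it is $\frac{f_a}{2(1-f_a)}\frac{\ln L}{L}$ nats per unit time. The upper bound holds for every firing strategy, including those that jam the channel. It follows that the MI between firing and detection intervals vanishes in long channels, and that even a vanishing density of relays outperforms every fixed mixture.

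## I. INTRODUCTION

Cells often signal by moving molecules from one place to another. When the molecules travel along a filament or through a narrow pore, they cannot pass each other. The delay of one molecule then depends on the molecules sent before it, and this memory makes it difficult to calculate how much information the channel carries.

Capacity calculations for molecular timing channels usually assume that the molecules move independently [1–3]. Interactions have been treated in queueing channels. The capacity of one exponential server is known exactly [4], and bounds are available for some small networks [5]. These results do not cover carriers with random mobilities that push and block each other.

Crowding was included in the lattice model of Sarkar, Ali and Choubey [6]. Dewan and Sarkar [7] extended it to channels with relays and to mixtures of active and passive molecules. Their simulations gave an MI that decreases with length for relays, but is insensitive to length for mixtures. To our knowledge, there is no analytical result on information transmission through the mixture.

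The transport problem alone is better understood. Exclusion processes with particle-dependent rates form platoons behind slow particles [8, 9]. Their gaps can be mapped to queueing networks [10], which has been used to identify the stable groups of particles and their speeds [11, 12]. We use this mapping throughout.

In this paper, we prove that the capacity of the mixture is

$$
\mathcal C_L=(1+o(1))\,\frac{f_a}{2(1-f_a)}\,\frac{\ln L}{L},\qquad L\to\infty. \tag{1}
$$

The formula has a simple interpretation. An active molecule that pushes $s-1$ passive ones needs a time $sL$ to cross the channel. If it catches up with a slower group, its firing time is erased. A group that escapes this fate adds, on average, at least $(1-f_a)L/f_a$ to the running time of the channel. Its firing time is resolved to about $\sqrt L$ within a range of order $L$, which is worth $\frac12\ln L$ nats. Most of the work lies in proving that the erasure is exact, however heavy the traffic.

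## II. METHODS

### A. Model

The transmitter is site $0$ and the receiver is site $L$. Molecule $n$ is fired at time $a_n$, with $a_1\le a_2\le\cdots$. It waits in the transmitter until all earlier molecules have entered and site 1 is empty, and then enters at rate 1.

Each molecule is independently active with probability $f_a$ and passive with probability $q=1-f_a$. Neither end of the channel knows the types. Passive molecules have hopping rates $k_R=k_L=1$, and active molecules have $k_R=1$, $k_L=0$. Hops onto an occupied site or back into the transmitter are suppressed. Molecule $n$ is absorbed and detected when it reaches $L$, at time $d_n$.

These are the rates and boundary conditions of Ref. [7]. We take them as continuous-time rates, and the waiting rule is our convention.

The capacity $\mathcal C_L$ is the supremum of the rates $R$ for which $e^{Rt}$ firing sequences can be distinguished from the detections $d_{[0,t]}$, with error probability tending to zero as $t\to\infty$. The number of molecules is not constrained.

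We fix $f_a\in(0,1)$ and $\delta\in(0,1/100]$, and let $L\to\infty$. Constants $C,c$ depend only on $f_a$ and $\delta$, and $\Lambda$ denotes a power of $\ln L$. All three may change from line to line. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $L$, uniformly in the firing times. Polynomially many such events hold simultaneously, and we use this without comment.

The foremost molecule, once fired, is at least as fast as a lone reflected random walk. It is therefore absorbed in a time of order $L^2$, with an exponential tail. We call this the *crude bound*. It confines all the estimates below to polynomially long times.

### B. Clusters and holes

Let $X_n$ be the position of molecule $n$, equal to $0$ until it enters, and put $Y_n=X_n+n$. Each molecule has a forward and a backward Poisson clock of rate 1. At a forward ring, a fired molecule advances if $Y_{n-1}>Y_n$. At a backward ring, a passive molecule retreats if $Y_{n+1}<Y_n$. These rules include the boundary condition at the transmitter.

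An absorbed molecule counts as being at $+\infty$ when we compare positions, and at site $L+1$ when we count empty sites. W.o.p., no clock rings more than $2t+\Lambda$ times in any interval of length $t$. We call this the *speed limit*.

Cut the sequence of molecules after each active one, and call the resulting groups *clusters*. Cluster $j$ has size $s_j$, and its active molecule, of index $n_j$, is at its rear. The sizes are independent, with $P(s_j>m)=q^m$. An active molecule never retreats, so no cluster is affected by later clusters.

Write $Z_j=Y_{n_j}$, and let $T_j(h)$ be the time at which $Z_j$ reaches $h$. The active molecule reaches site $y$ at time $D_j(y)=T_j(n_j+y)$. It enters the channel at time $b_j=D_j(1)$.

A *weak record* is a size at least as large as all earlier ones in a sequence. The increments between successive weak records are independent copies of $G$, where

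$$
P(G\ge m)=q^m,\qquad \mathbb EG=q/f_a. \tag{2}
$$

Put $s_*=\lceil\frac14\log_{1/q}L\rceil$. Standard tail bounds give the following w.o.p. for the first $L^4$ clusters.

- **(S1)** All sizes are at most $\ln^2L$, and $\sum s_j^2\le CK+\Lambda$ over any $K$ consecutive clusters.
- **(S2)** The sequence starting at any index has at most $\Lambda$ weak records.
- **(S3)** Any $L^{1/3}$ consecutive clusters include one of size at least $s_*$. Among any $K$ consecutive clusters, at most $KL^{-1/9}+\Lambda$ have size above $s_*/2$.

In a cluster of size $s$, gap $r$ lies directly in front of the $r$th molecule from the rear. It contains $Q_r$ empty sites, or *holes*. Gap $s$ is the *front gap*, and the others are *inner gaps*.

Holes arrive in the front gap of cluster $j$ at the times $T_{j-1}(h)$ and leave gap 1 at the times $T_j(h)$. A nonempty gap passes one hole rearward at rate 1. A nonempty inner gap also passes one forward at rate 1. This is a Jackson network [10, 11]. We use three standard facts, of which the first two are checked one ring at a time.

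- **(F1)** Systems with the same clocks and types preserve the order of their positions $Y_n$. This remains true if the trailing system has later firing times.
- **(F2)** Suppose one system has no more holes in any gap than another, and its arrivals are a subset of the other's. Then this order persists, and its departures are a subset of the other's.
- **(F3)** (Jackson's and Burke's theorems [13, Ch. 2].) Feed a line of clusters with a Poisson stream of holes of rate $v<1/\max s_j$. In the stationary state the gaps are independent, with $P(Q_r\ge m)=(rv)^m$, and the holes passing any one active molecule form a Poisson process of rate $v$. For one cluster with an infinite front gap, the same holds for the inner gaps with $v=1/s$. Its past departures are independent of its present inner gaps.

For a Poisson process of rate $1/s$ with $s\le\ln^2L$, a Chernoff bound shows that w.o.p.

$$
\text{any $m+1$ points span a time of at least }(s-\delta)m-\Lambda. \tag{3}
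$$

Finally, consider the sum of the positions of the rear $r$ molecules of a cluster. Forward and backward hops across each gap between them cancel in its drift. Over any time interval, therefore,

$$
r\,\Delta Z+\Delta\sum_{i<r}(r-i)Q_i=\int \mathbf 1\{Q_r>0\}\,dt+\Delta M, \tag{4}
$$

where $M$ is a martingale with unit jumps at total rate at most $2s$.

**Lemma 1.** *Fix the types. Let the active molecule $n$ have been fired by a stopping time $t_0$. Let $\mathcal S$ be the set of unabsorbed molecules of index at most $n$, and put $g=\min_{i\in\mathcal S}Y_i(t_0)$. Let $r_i$ be the rank of molecule $i$ from the rear of its cluster, and suppose $v\max_{\mathcal S}r_i<1$. Then, for each $t$,*

$$
Y_n(t_0+t)\ge g+\Pi-\sum_{i\in\mathcal S}\Gamma_i ,
$$

*where $\Pi$ is Poisson with mean $vt$, and the $\Gamma_i$ are mutually independent with $P(\Gamma_i\ge m)=(r_iv)^m$.*

*Proof.* Move all molecules of $\mathcal S$ back to $Y=g$, remove the receiver, and place ahead of them a leader that advances from $g$ at rate $v$. By (F1), this system trails the real one. Its gaps start empty, so (F2) bounds them by the stationary gaps of (F3). ∎

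Take $v=1/(2\ln^2L)$ and assume (S1). Chernoff bounds show that w.o.p. the molecule reaches $g+m$ within a time $C(m+\ln^2L)\ln^2L+C\sum_{\mathcal S}r_i$. At most $L-y$ molecules lie at or beyond site $y$. Hence

$$
D_j(y')-D_j(y)\le \Lambda(y'-y+1)+C(L-y),\qquad 1\le y\le y'\le L. \tag{5}
$$

### C. Motion of a single cluster

We label the holes separately in each cluster. The holes present at time $b_j$ receive the labels $n_j+2,n_j+3,\dots$ from rear to front. A hole that arrives later, at time $T_{j-1}(h)$, receives the label $h$. Each ring moves the highest label in its gap, so the holes above any given label evolve as if the others were absent.

The gaps visited by one hole form a simple random walk, reflected at the front gap. For $z\ge1$, the hole thus makes more than $Cs^2z$ steps with probability at most $e^{-z}$.

A *free copy* of a cluster uses the same clocks, has an infinite front gap, and is never absorbed. For each cluster and each integer $u\ge0$, we start a free copy at time $u$ from an independent sample of its stationary law. The copy with $u=0$ is denoted by $Q^*$. A ring at an empty gap is called *wasted*.

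Fix an inner gap of $Q^*$ and an interval of length $\tau\ge1$. Except with probability $Cs\,e^{-c\tau/s^4}$,

$$
\text{the interval ends with at most }\frac{\tau}{4s^2}\text{ inner holes, and the gap has a wasted ring in it.} \tag{6}
$$

The first claim follows from (F3). With the same error probability, $\Delta Z\le\tau/s+\tau/(4s^2)$ and $\Delta M\ge-\tau/(4s)$. Equation (4) with $r\le s-1$ then shows that the gap is empty for a time at least $\tau/(4s)$, which gives the second claim.

In particular, w.o.p. $Q^*$ always holds at most $\Lambda$ inner holes, and each inner gap has a wasted ring in every interval of length $\Lambda$.

**Lemma 2.** *Suppose a free copy has $W\le L$ inner holes at a stopping time. Compare it with the free copy started at that time with none. Their displacements differ by at most $W$. W.o.p., the first copy never holds more than $W+\Lambda$ inner holes, and the inner gaps of the two agree after a time $\Lambda(W+1)$.*

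*Proof.* Give the $W$ holes the lowest labels. The other holes form the second copy, which is dominated by $Q^*$. A wasted ring of $Q^*$ at a gap containing one of the $W$ holes moves one of them. Thus one of them moves in every interval of length $\Lambda$ until all have left the inner gaps. Each needs at most $\Lambda$ steps. ∎

Passive molecules can spread before their active molecule enters. For $L\le w\le L^{3/2}$, let $\Psi=\sum\cosh[(X_n-\frac12)/\sqrt w]$, summed over the molecules of the cluster that have entered. Mutually blocked hops cancel in the drift of $\Psi$. Reflection at site 1 contributes nothing, and blocking by the preceding cluster lowers the drift. The drift is therefore at most $2\Psi/w+2$. By the maximal inequality, w.o.p.

$$
X_n\le\sqrt w\,\ln^2L \tag{7}
$$

for a time $w$ after the first of these molecules enters, as long as the active molecule has not entered.

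Call cluster $j$ *late* if $b_j-b_{j-1}>L^{3/2}$, and *regular* otherwise. A regular cluster is *relaxed* from time $b_j+L^{0.9}$ on. Put $L_1=L-\lceil L^{0.9}\rceil$.

**Lemma 3.** *W.o.p., the following hold for every regular cluster and all $n_j<g\le h\le n_j+L_1$.*

*(a) None of its molecules is absorbed before $D_j(L_1)$. From relaxation until then, its inner gaps are dominated by $Q^*$.*

*(b) $T_j(h)-T_j(g)\ge(s_j-\delta)(h-g)-L^{0.95}$.*

*(c) If one hole stays in the cluster throughout $[T_j(g),T_j(h))$, then*

$$
T_j(h)-T_j(g)\le(s_j+\delta)(h-g)+e_0 .
$$

*Here $e_0=\Lambda$ if the cluster is relaxed at $T_j(g)$, and $e_0=2L^{0.9}$ otherwise.*

*Proof.* By (7), the cluster has at most $L^{0.8}$ inner holes at time $b_j$. By (F2), it is dominated by the free copy started from the same state. Lemma 2 gives (a).

After relaxation, the departures are among those of $Q^*$. At most $3L^{0.9}$ departures occur earlier. Thus (F3) and (3) give (b).

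In a relaxed cluster, a hole must leave an inner gap by the time that gap is next empty in $Q^*$. It makes at most $\Lambda$ steps, so it spends a total time of at most $\Lambda$ in inner gaps. During the rest of its stay, the front gap is nonempty. Apply (4) with $r=s_j$, using $\Delta M\ge-\delta\,\Delta t/(2s_j)-\Lambda$. The period before relaxation adds at most $L^{0.9}$. This proves (c). ∎

An error of $\Lambda$ per cluster is too large in heavy traffic, so we need a bound for many clusters at once. The *restart* of cluster $j$ at $h$ is the copy that has all its molecules at $Y=h-1$ just before $T_{j-1}(h)$ and then receives the holes $h,h+1,\dots$. Ignore its absorption, and let $N(t)$ count its departures during its first $t$ units of time. Define

$$
\xi_j(h)=\sup\{t-(s_j+\delta)N(t):\ \text{hole $h$ is still in the restart after time }t\}.
$$

Set $\xi_j(h)=0$ if hole $h$ never arrives.

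**Lemma 4.** *W.o.p., for any $K$ consecutive clusters and any $h_1\le\dots\le h_K\le h_1+H$,*

$$
\sum_{i=1}^K\xi_{j+i}(h_i)\le \Xi(K,H):=C\sqrt{K(H+K)}+\Lambda .
$$

*Proof.* Condition on the earlier clusters and on $s_j=s$. Take $z\ge1$ and put $w(t)=[Cs(z+\ln(2+t))]^5$, with time measured from the restart. Except with probability $Ce^{-z}$, the following hold for all $t$:

- $Q^*$ has at most $w(t)$ inner holes at time $t$.
- Up to time $t$, no inner gap of $Q^*$ stays nonempty for longer than $w(t)$.
- Hole $h$ makes at most $Cs^2z$ steps.
- $M(t)\ge-\delta t/(4s)-Cs^2z$.

The first two follow from (6) and a union bound over integer times. The last is the exponential martingale inequality.

The restart is dominated by $Q^*$. While hole $h$ is present, its front gap has therefore been empty for a time at most $Cs^2z\,w(t)$. Equation (4) gives $sN(t)\ge[1-\delta/(2s)]t-(Csz)^C$, so $\xi_j(h)\le(Csz)^C$. Averaging over $s$,

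$$
P(\xi_j(h)>\ell\mid\text{earlier clusters})\le p(\ell):=C\exp(-c\ell^{c}).
$$

We now count chains, as in last-passage percolation [14, 15]. Consider $m$ distinct clusters among the $K$, with nondecreasing labels in the given range. The probability that some such choice has all $\xi>\ell$ is at most

$$
\binom Km\binom{H+m}{m}p(\ell)^m\le\left[\frac{e^2K(H+K)p(\ell)}{m^2}\right]^m .
$$

Hence w.o.p. at most $e^2\sqrt{K(H+K)p(\ell)}+\ln^2L$ terms of the sum exceed $\ell$. Also, no term exceeds $\Lambda$. Sum over the integers $0\le \ell\le\Lambda$ and use $\sum_\ell\sqrt{p(\ell)}<\infty$. ∎

### D. Backward paths

Backward paths locate the part of the past that influences a particle in the totally asymmetric exclusion process [16]. The following version allows for the backward hops of passive molecules.

Let $j$ be regular and $n_j+1<h\le n_j+L_1$. Just before $T_j(h)$, the cluster holds $Z_{j-1}-h+1$ holes with distinct labels of at most $Z_{j-1}$. Its lowest label $\rho$ thus satisfies $\rho\le h$.

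If that hole arrived after $b_j$, the *path* steps from $(j,h)$ to $(j-1,\rho)$. In this case the cluster coincides with its restart at $\rho$ from just before $T_j(h)$ onward. Otherwise, the path *ends at the entrance*.

The path is *cut at level $g$* in cluster $i$ if it reaches cluster $i$ at a label of at least $g$, and then either ends or steps to a label below $g$.

**Lemma 5.** *Consider a path from $(j,h)$ through at most $K$ regular clusters of size at most $s$. Suppose $h\le n_i+L_1$ for each of these clusters $i$. W.o.p., the following hold.*

*(a) If the path leaves these clusters by stepping to $(k,h')$, then*

$$
T_j(h)\le T_k(h')+(s+\delta)(h-h')+\Xi(K,h-h').
$$

*(b) If it is cut at level $g>n_i$ in cluster $i$, then*

$$
T_j(h)\le T_i(g)+(s+\delta)(h-g)+\Xi(K,h-g)+e_0 .
$$

*(c) In case (a), let $n_j<g\le h'$. Place all molecules of clusters $k+1,\dots,j$ at $Y=g-1$ just before $T_k(g)$, regard them as fired, and feed them the holes from cluster $k$. In this restarted line, cluster $j$ follows its true motion from just before $T_j(h)$ onward.*

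*Proof.* A step from $(i,h_i)$ to $(i-1,h_{i-1})$ takes a time of at most $(s_i+\delta)(h_i-h_{i-1})+\xi_i(h_{i-1})$. Summing and using Lemma 4 gives (a). In the cluster where the path is cut, the lowest hole is already present at $T_i(g)$. Lemma 3(c) then gives (b).

For (c), the restarted line stays weakly ahead of the true system by (F1). Suppose its active molecule in cluster $i-1$ follows the true one from just before $T_{i-1}(h_{i-1})$. At that moment, its cluster $i$ has all $Y\le h_{i-1}-1$. It is therefore sandwiched between the true cluster and the restart at $h_{i-1}$. These two agree from just before $T_i(h_i)$. Induction along the path proves (c). ∎

## III. RESULTS

### A. The capacity of the mixture falls as $\ln L/L$

**Theorem 1.** *For every fixed $0<f_a<1$, the capacity obeys Eq. (1). The right side of Eq. (1) also bounds $\limsup_{t\to\infty}t^{-1}\sup I(a;d_{[0,t]})$, where the supremum is over all distributions of the firing times.*

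Section III B proves the lower bound. Sections III C–E prove the bound on the MI, which bounds the capacity by Fano's inequality [17].

### B. Short bursts achieve the capacity

We first show that a code for one use of an empty channel can be repeated indefinitely.

**Lemma 6.** *Suppose $\mathcal M$ firing patterns lie in $[0,t_0]$. From an empty channel, let each be decoded by time $t_0$ with error probability at most $\delta$. Let the time $V$ of its last absorption satisfy $\mathbb E(V-t_0)^+\le\delta^2t_0$. Then the capacity is at least*

$$
\frac{(1-6\delta)\ln\mathcal M-\ln2}{(1+\delta)t_0}.
$$

*Proof.* Start one pattern every $(1+\delta)t_0$. In a comparison system, postpone pattern $r$ by the time $W_r$ needed for the channel to empty. With $U_r=(V_r-t_0)^+$,

$$
W_{r+1}\le(W_r+U_r-\delta t_0)^+ .
$$

Summing gives $\delta t_0\,\#\{r\le R:W_{r+1}>0\}\le\sum_{r\le R}U_r$. The $U_r$ are independent and have finitely many possible laws. Asymptotically, at most a fraction $\delta$ of the patterns is thus postponed.

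By (F1), every other pattern finds the real channel empty. With probability tending to one, at most a fraction $3\delta$ of the patterns is decoded wrongly. A greedy (Gilbert) code of length $R$ corrects these errors and has at least $2^{-R}\mathcal M^{(1-6\delta)R}$ words. ∎

Set

$$
\sigma=\lceil\sqrt{\ln L}\,\rceil,\qquad \kappa=\lfloor q^{-(1-\delta)\sigma}\rfloor=L^{o(1)},\qquad \Delta=L^{1/2+\delta}.
$$

A pattern consists of $L^2$ bursts, one every $(\sigma+2)L$. Each burst lasts a time $L$ and is divided into $\kappa$ equal slots. One molecule is fired at a uniformly random time in each slot. We take $t_0=(\sigma+2)L^3+L^{5/2}$.

Apply Lemma 1 at time $a_{n_j}$ with $v=1/\hat s-L^{-1/2}$. Here $\hat s$ is the largest size among the clusters up to $j$ that are not yet fully absorbed. If $|\mathcal S|=L^{o(1)}$, then w.o.p. $\sum\Gamma_i\le L^{1/2+o(1)}$, and

$$
d_{n_j}\le a_{n_j}+\hat sL+\Delta. \tag{8}
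$$

Since $\hat s\le\ln^2L$, Eq. (8) for the earlier clusters implies $|\mathcal S|=L^{o(1)}$. It thus holds for all clusters by induction.

By (7), the molecules of cluster $j$ are within $\Lambda\sqrt L$ of the transmitter at time $a_{n_j}$. Afterwards the sum of their positions, with absorbed molecules held at $L$, has drift at most 1. It must reach $s_jL$. Hence w.o.p.

$$
d_{n_j}\ge a_{n_j}+s_jL-\Delta. \tag{9}
$$

Assign each cluster to the burst of its active molecule. Call a burst *clean* if neither it nor the preceding $2\ln^2L$ bursts contain a size above $\sigma$. This fails with probability at most $3\kappa q^\sigma\ln^2L\to0$. By (8), all earlier clusters have left when a clean burst starts. Each weak record within a clean burst therefore satisfies

$$
|d_{n_j}-a_{n_j}-s_jL|\le\Delta .
$$

With probability tending to one, the first size in a burst is at most $\delta\sigma$ and the largest is at least $(1-2\delta)\sigma$. By (2) and the law of large numbers, the burst then has at least $(1-4\delta)\sigma f_a/q$ weak records. By Markov's inequality, with probability tending to one the clean bursts contain at least

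$$
N_*=\lfloor(1-5\delta)L^2\sigma f_a/q\rfloor
$$

weak records in total.

The receiver chooses the pattern for which at least $N_*$ of the differences $d_n-a_n$ lie within $\Delta$ of a multiple of $L$. An independently drawn pattern passes this test with probability at most

$$
\binom{\kappa L^2}{N_*}\left(\frac{4\kappa\Delta}{L}\right)^{N_*}\le L^{-(1/2-2\delta)N_*}.
$$

We can thus draw $L^{(1/2-3\delta)N_*}$ patterns with vanishing average error, and keep the better half.

By (8) and the crude bound for the last few passive molecules, $V\le t_0$ w.o.p. The crude bound also makes $\mathbb EV^2$ polynomial in $L$, so $\mathbb E(V-t_0)^+\to0$. Lemma 6 gives

$$
\mathcal C_L\ge(1-O(\delta))\frac{f_a}{2q}\frac{\ln L}{L}.
$$

### C. Few clusters escape the slower clusters ahead of them

For the upper bound, divide time into frames of length $L^3$. The *state* at the start of a frame consists of the positions and types in the channel and the number of molecules that have entered. We will prove the following.

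**Frame bound.** *For each initial state there is a finite measure $\nu$, not depending on the firing times, with total mass satisfying*

$$
\ln\|\nu\|\le(1+8\delta)\frac{f_a}{2q}L^2\ln L. \tag{10}
$$

*For every firing sequence $a$, there is an event $\mathcal G$ with $P(d_{[0,L^3]}\in\cdot\,,\ \mathcal G\mid a)\le\nu$. This event holds w.o.p., uniformly in the state.*

Let us check that this suffices. The MI is at most the relative entropy of the joint law with respect to any product law. Hence

$$
I(a;d\mid\mathcal G)\le\ln[\|\nu\|/P(\mathcal G)].
$$

Detections have intensity at most 1, so their law has density at most $e^{L^3}$ with respect to a unit Poisson process. Thus

$$
I(a;d\mid\mathcal G^c)\le L^3-\ln P(\mathcal G^c).
$$

One frame therefore carries at most $\ln\|\nu\|+O(1)$ nats. Revealing the next state adds $O(L)$ nats. The chain rule over frames, followed by $\delta\to0$, gives the upper bound in Theorem 1.

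Now fix a frame. We may replace $a_n$ by $\min(a_n,L^3)$ without changing the detections in it. The molecules up to the $L$th active molecule that has not yet entered form the *initial group*. Its last active molecule defines $n_0$ and $T_0$. We number the subsequent clusters $1,2,\dots$. From time $b_0$ on, every molecule in the channel belongs to a freshly sampled cluster, so (5) applies for $j\ge0$.

We use three scales,

$$
B=\left\lfloor\frac{L}{(\ln L)^{1/2}}\right\rfloor,\qquad \mathcal E=\frac{L}{(\ln L)^{1/5}},\qquad x=L-\left\lfloor\frac{L}{(\ln L)^{1/10}}\right\rfloor .
$$

They satisfy $\Xi(B,L)+L^{0.95}\ll\mathcal E\ll L-x\ll L$.

Let $J$ be the first index with $D_J(x)>L^3$. No molecule of a later cluster is detected in the frame. The *parent* of cluster $j$ is the last earlier cluster of strictly larger size. For $1\le j<J$, we distinguish three further properties.

- Cluster $j$ is *exposed* if $b_j+s_jx\ge D_{j-1}(x)-2\delta L$.
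- A regular cluster $j$ is an *orphan* unless it has a parent $k\ge\max(1,j-B)$ with all of $k,\dots,j$ regular.
- A cluster is *marked* if it is late, exposed or an orphan. Otherwise it is *screened*.

**Lemma 7.** *W.o.p., at most $(1+7\delta+o(1))(f_a/q)L^2$ clusters are marked. Given the sizes, $J$ and the marked set belong to a list of $\exp[o(L^2\ln L)]$ possibilities that does not depend on the firing times.*

*Proof.* There are at most $L^{3/2}$ late clusters.

*Exposed clusters.* Condition on all clocks and on the types up to molecule $n_{j-1}$. Let $\beta_s$ be the entry time of molecule $n_{j-1}+s$ when all molecules after $n_{j-1}$ are passive. The type of a molecule has no effect before it enters, so $b_j=\beta_{s_j}$.

The quantity $\beta_s+sx$ increases by at least $x$ when $s$ increases by 1. Hence $j$ is exposed exactly when $s_j\ge\theta_j$, for a threshold $\theta_j\ge1$ independent of $s_j$. The overshoots $G_j=s_j-\theta_j$ of successive exposed clusters are thus independent, with law (2). For a regular exposed cluster, Lemma 3(b) gives

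$$
D_j(x)\ge b_j+s_jx-2\delta L\ge D_{j-1}(x)+G_jx-4\delta L .
$$

Since $G_j$ is an integer and $D_j(x)\ge D_{j-1}(x)$,

$$
D_j(x)-D_{j-1}(x)\ge(1-5\delta)L\,G_j. \tag{11}
$$

Summing, and bounding the overshoots of late clusters by $\ln^2L$, gives $\sum G_j\le(1+6\delta)L^2$. A Chernoff bound leaves at most $(1+7\delta)(f_a/q)L^2$ exposed clusters.

*Orphans.* Any $L$ consecutive clusters include a cluster $k$ with $s_k\ge s_*$. The active molecule of cluster $k+L$ cannot enter before cluster $k$ has left. By Lemma 3(b), or by the definition of a late cluster, $b_j$ thus grows by at least $s_*L/2$ over any $2L$ clusters. Therefore $J\le CL^3/\ln L$.

An orphan is either a weak record since the last late cluster (or since the start), or is at least as large as the previous $B$ clusters. By (S2), there are at most $\Lambda L^{3/2}$ of the first kind.

A cluster strictly exceeds the previous $B$ with probability at most $1/(B+1)$. By (2), it is of the second kind with probability at most $1/(qB)$. The expected number of these among $CL^3/\ln L$ clusters is $O(L^2/\sqrt{\ln L})$. Counts in nonadjacent windows of length $B$ are independent, and by (S2) they may be truncated at $\Lambda$. Hoeffding's inequality shows that w.o.p. there are $o(L^2)$ orphans.

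*The list.* Listing $J$, the late clusters and the orphans costs $o(L^2\ln L)$ nats. For any other marked cluster $j$, let $p$ be the previous marked index, or $0$. Put

$$
m_j=\max_{p<i\le j}s_i-s_j .
$$

Given $p$ and the sizes, $j$ is determined by $s_j$ and the number of indices $i\in(p,j]$ with $s_i\ge s_j$. W.o.p., every interval with no size above $s$ has length at most $q^{-s}\ln^2L$. By a Chernoff bound, the number of such indices is then at most $\Lambda q^{-m_j}$.

Suppose $m_j\ge1$, and let $i$ attain the maximum. Since $j$ is exposed and $i$ is regular,

$$
b_j+s_jx+2\delta L\ge D_i(x)\ge b_i+s_ix-2\delta L .
$$

Thus $b_j-b_i\ge m_jL/2$. The intervals $[b_i,b_j]$ are disjoint, so $\sum m_j\le2L^2$. Specifying all the $s_j$, $m_j$ and counts therefore costs $O(L^2\ln\ln L)$ nats. ∎

### D. Screened clusters forget their firing times

Near site $x$, a screened cluster moves no faster than a larger cluster ahead of it. The next lemma shows this with an error of only $\Lambda$, however many molecules separate the two.

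**Lemma 8.** *Let $j$ be screened. Suppose that either*

*(i) $k$ is its parent, or*

*(ii) $k$ is regular, $0<j-k\le L^{1/3}$, and all of $k+1,\dots,j$ are screened and smaller than cluster $k$.*

*Then w.o.p., for $n_j+x\le g\le h\le n_j+x+L^{0.8}$,*

$$
T_j(h)-T_j(g)\ge(s_k-\delta)(h-g)-\Lambda .
$$

*Proof.* Follow the path from $(j,h)$, for any $h$ in this range. By (S1), $n_j-n_k\le CB$, so $h\le n_k+L_1$.

Suppose the path ends at the entrance in a cluster $i_0>k$. Let $j^*=j$ in case (i), and let $j^*$ be a largest cluster in $[i_0,j]$ in case (ii). In both cases $j^*$ is not exposed, no cluster on the path is larger, and $n_j-n_{j^*}\le L^{0.4}$.

The path is cut at level $n_{j^*}+1$ in some cluster $i\le j^*$, and $T_i(n_{j^*}+1)\le b_{j^*}$. Lemma 5(b) gives

$$
T_j(h)\le b_{j^*}+s_{j^*}x+\delta L+2\mathcal E<D_{j^*-1}(x).
$$

This contradicts the order of the molecules.

The path therefore reaches some $(k,h')$. Apply Lemma 5(a) with $s=s_k-1$, and Lemma 3(b) to cluster $k$. Together they give

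$$
0\le T_j(h)-T_k(h)\le2\mathcal E-(1-2\delta)(h-h').
$$

Hence $h'\ge g_0:=n_j+\lceil L/2\rceil$. Also $T_j(h)\le T_k(h)+2\mathcal E<D_k(L_1)$, by Lemma 3(b) and $\mathcal E\ll L-x$.

By Lemma 5(c), the departures of cluster $j$ in the stated range are those of the line $k+1,\dots,j$ restarted at $g_0$. This line starts with no holes. Until time $D_k(L_1)$, its input is a subset of the departures of the copy $Q^*$ of cluster $k$.

Those departures form a Poisson process of rate $1/s_k$, independent of the clocks of the line. Feed this process into a stationary copy of the line. By (F2) and (F3), the departures of cluster $j$ in the stated range are a subset of a Poisson process of rate $1/s_k$. Equation (3) finishes the proof. ∎

Imagine now an observer who knows the types but not the firing times, and who reconstructs the clusters in order. We say that the observer's *front* after cluster $j$ is at site $y$ if the motion of that cluster is known from time $D_j(y)$ onward. If $y\le L_1$, this includes all detections of a regular cluster.

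**Lemma 9.** *Suppose the front after cluster $p$ is at $y\in[x,x+L^{0.7}]$, and the next $K$ clusters are screened. W.o.p., the observer can compute all their detections from their clocks. The front after them can be placed at a known site in*

$$
[\,x,\ \max(x,y-K/2)+L^{1/2}\,].
$$

*Proof.* Divide the run into pieces. Up to and including its first cluster of size at least $s_*$, each cluster is a piece. After that, each cluster of size above $s_*/2$ is a piece, and so is each maximal stretch of smaller clusters. By (S3), every piece has at most $L^{1/3}$ clusters.

Consider a piece of $K'$ clusters ending at $j$. Suppose its input is known from label $g$ onward. Replace $g$ by $\max(g,n_j+x)$. Put $H=\lceil K'/4\rceil+\Lambda_0$, where $\Lambda_0$ is a sufficiently large power of $\ln L$.

We claim that, for every $j'$ in the piece, the path from $(j',g+H)$ leaves the piece at a label of at least $g$. Otherwise it is cut at level $g$ in a cluster $i$ of the piece, which is relaxed at that time. Since $T_i(g+H)\le T_{j'}(g+H)$, Lemma 5(b) bounds $T_i(g+H)-T_i(g)$ from above.

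For a piece consisting of one cluster, comparison with Lemma 8(i) gives

$$
(1-2\delta)H\le C\sqrt{H+1}+\Lambda .
$$

For a stretch, use Lemma 8(ii), with $k$ the last cluster of size at least $s_*$. This gives

$$
(s_*/2-2\delta)H\le C\sqrt{K'(H+K')}+\Lambda\le CH+\Lambda .
$$

Both inequalities fail for large $L$, because $H\ge\Lambda_0$ and $s_*\to\infty$. This proves the claim. By Lemma 5(c), restarting the piece at $g$ reproduces each of its clusters from label $g+H$ onward.

By (S3), the values of $H$ for consecutive pieces containing $K''$ clusters sum to at most $K''/2+L^{0.4}$. Over these pieces, $n_j$ increases by at least $K''$. Count from the start of the run, or from the last piece where $g$ was raised to $n_j+x$. This gives the stated bound on the front. The same bound after each piece keeps all labels within the range of Lemma 8. ∎

### E. Each regular marked cluster carries at most about $\frac12\ln L$ nats

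It remains to help the observer past the marked clusters. For each one we supply a discrete *note* and a noise variable $\omega_j$, and we assign the note a weight. Unless stated otherwise, $\omega_j$ consists of all the clocks of the cluster and the weight is 1.

The initial group is determined by the state, its types, its clocks and the rings at which its molecules enter. By the crude bound, there are $\exp[O(L\ln^3L)]$ choices of these rings. The front then starts at $x$.

Now let $j$ be marked, or let $j=J$. Suppose the current front is at $y\le x+L^{0.7}$. Put $t=D_{j-1}(y)$ and $u=\lceil t\rceil$. In each of the following cases, the observer learns the motion of cluster $j$ from some time $u'\ge t$ onward.

*Case 1: $j$ is late, or $j=J$.* The note gives the positions at $u'=t$ and the entry rings of the molecules that have not yet entered. There are $\exp[O(\ln^3L)]$ notes.

In the remaining cases, $j<J$ is regular.

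*Case 2: at time $u$, the active molecule is below site $x/2$.* Put $\tau=\lfloor L/16\rfloor$, and let $u'$ be the first multiple of $\tau$ after $D_j(\lceil x/2\rceil)$. By the speed limit, throughout $[u'-\tau,u']$ the cluster is relaxed and its active molecule is at least $L/5$ behind the preceding one. Its front gap is thus nonempty. The note gives $u'$ and the position of the active molecule at that time. There are at most $L$ positions.

*Case 3: the active molecule is at or beyond $x/2$, and the cluster holds $m\ge\Lambda_1$ holes.* Here $\Lambda_1$ is a sufficiently large power of $\ln L$. Put $u'=u$, and let $\tau$ be the power of two with $m/32<\tau\le m/16$. By the speed limit, throughout $[u'-\tau,u']$ the cluster is relaxed and holds at least $m/2$ holes. By Lemma 3(a), its front gap is nonempty. The note gives $m$, which determines $Z_j(u')$. There are at most $16\tau$ notes for each $\tau$.

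In Cases 2 and 3, the cluster moves as a free copy during $[u'-\tau,u']$. Compare it with the stationary copy started at time $u'-\tau$, and let $\Pi$ be the displacement of that copy. By Lemma 2, w.o.p. the two have the same inner gaps at time $u'$, and

$$
|Z_j(u')-Z_j(u'-\tau)-\Pi|\le\Lambda. \tag{12}
$$

In these two cases, $\omega_j$ consists of the inner gaps of the stationary copy at $u'$ and the clocks after $u'$, with time measured from $u'$. Together with the note and the motion of cluster $j-1$, this determines the subsequent motion.

Fix the types, the earlier clusters and the note. These fix $u'$, $\tau$ and the value announced for $Z_j(u')$. By (F3), the variables $\Pi$, $\omega_j$ and $Z_j(u'-\tau)$ are independent, and $\Pi$ is Poisson with mean $\tau/s_j$. Therefore

$$
P\big(\omega_j\in A,\ \text{(12) holds for the announced value}\big)\le\frac{\Lambda}{\sqrt\tau}\,P(\omega_j\in A). \tag{13}
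$$

We give the note the weight $\Lambda/\sqrt\tau$. The weights sum to at most $\Lambda\sqrt L$ in Case 3, and also in Case 2 once $u'$ is given.

*Case 4: the active molecule is at or beyond $x/2$, and $m<\Lambda_1$.* Wait for a time $\Lambda_2$, a still larger power of $\ln L$. If all $m$ holes have left, the cluster coincides with the copy started at time $u$ with no holes, and the note says so.

Otherwise one of these holes remains. As in Lemma 3(c), it makes at most $\Lambda$ steps and spends a time of at most $\Lambda$ in inner gaps. It therefore stays in the front gap during an interval $[u'',u']$ with integer endpoints that is long enough for Lemma 2. At time $u'$, the inner gaps equal those of the free copy started with no inner holes at $u''$. The note gives $u''-u$, $u'-u$ and the number of holes at $u'$. There are at most $\Lambda$ notes in this case.

*The front stays near $x$.* After a marked cluster, place the front at $\max(x,X_{n_j}(u')+1)$. This equals $x$ in Case 2. In the other cases $u'\le t+\Lambda$, so it is at most $y+\Lambda$. Call the cluster a *reset* if the new front is at $x$.

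By (5), $t\le D_{j-1}(x)+o(L)$. Every marked cluster with $D_j(x)\ge D_{j-1}(x)+L/2$ is thus a reset. This includes every late cluster, by (5), and every regular exposed cluster with $G_j\ge1$, by (11).

W.o.p., there are at most $\ln^2L$ successive zero overshoots. Orphans in a window of $B$ regular clusters are weak records of that window. By (S2), any $K$ consecutive clusters without a reset therefore include at most $\Lambda(1+K/B)$ marked ones. Lemma 9 now gives

$$
y-x\le\max_{K\ge0}\left[\Lambda L^{1/2}(1+K/B)-K/2\right]\le L^{0.6}.
$$

By induction, the assumption $y\le x+L^{0.7}$ holds throughout. W.o.p., the observer thus reconstructs every detection in the frame.

*Proof of the frame bound.* Let $\mathcal G$ be the intersection of the events used above. A *transcript* $\lambda$ consists of $J$, a marked set allowed by Lemma 7, and all the notes. Its weight $w(\lambda)$ is the product of the weights of its notes.

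Fix the types and $\lambda$. The observer's output is a function of the noise variables, including the clocks of the screened clusters and of the initial group. Let $\mu_\lambda$ be the law of this output when the noise variables are drawn independently from their marginal laws. It does not depend on the firing times. Applying (13) cluster by cluster, from the last to the first, gives

$$
P(d_{[0,L^3]}\in\cdot\,,\ \mathcal G,\ \text{transcript}=\lambda\mid a,\text{types})\le w(\lambda)\,\mu_\lambda .
$$

Let $\nu$ be the expectation of $\sum_\lambda w(\lambda)\mu_\lambda$ over the types, restricted to those satisfying the size estimates above. The contributions to $\ln\sum_\lambda w(\lambda)$ are as follows.

| Part of the transcript | Contribution |
|---|---|
| $J$ and the marked set | $o(L^2\ln L)$ |
| Initial group and Case 1 | $O(L^{3/2}\ln^3L)$ |
| Choice of cases, and the times $u'$ in Case 2 | $O(L^2)$ |
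| Each regular marked cluster | $\frac12\ln L+O(\ln\ln L)$ |

The third line holds because those times form a nondecreasing sequence of $O(L^2)$ terms on a grid of $O(L^2)$ points. Lemma 7 bounds the number of terms in the last line. Adding the contributions gives (10) and completes the proof of Theorem 1. ∎

### F. The interval MI cannot be independent of channel length

Ref. [7] measures efficacy by $I=I(\tau_F;\tau_D)/H(\tau_F)$. Here $\tau_F$ and $\tau_D$ are the firing and detection intervals of the same pair of consecutive molecules, and $H(\tau_F)$ is the entropy of $\tau_F$.

**Corollary 2.** *Let the firing intervals be independent and identically distributed, with finite mean and finite nonzero entropy. Let $I_N$ be the value of $I$ for a pair chosen uniformly among the first $N$. Then*

$$
\limsup_{N\to\infty}I_N\le(1+o(1))\,\frac{f_a}{2(1-f_a)}\,\frac{\ln L}{L}\,\frac{\langle\tau_F\rangle+C\ln^2L}{H(\tau_F)},
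$$

*where the $o(1)$, as $L\to\infty$, does not depend on the firing distribution.*

*Proof.* By Lemma 1 and the crude bound, $L$ clusters fired into an empty channel leave in mean time at most $CL\ln^2L$. Postpone the firings so that such groups cross one after another. By (F1) and the law of large numbers, the event

$$
d_{N+1}\le t_N:=(\langle\tau_F\rangle+C\ln^2L)N
$$

has probability tending to one.

On this event, the first $N$ detection intervals are functions of $d_{[0,t_N]}$. Since $H(\tau_F)$ is finite, the complement contributes $o(1)$ to each MI as $N\to\infty$, uniformly in the pair. The firing interval is independent of the chosen index, and different firing intervals are independent of each other. Hence

$$
H(\tau_F)I_N\le\frac1N\sum_{n\le N}I(\tau_F^n;\tau_D^n)\le\frac1NI(a;d_{[0,t_N]})+o(1).
$$

Theorem 1 gives the result. ∎

For a fixed firing distribution, the MI is thus $O(\ln^3L/L)$. For geometric firing intervals of mean at least 2, it tends to zero whenever $\langle\tau_F\rangle=o(L)$. A length-independent law such as $I\sim f_a^3$ can therefore describe only a limited range of lengths.

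### G. Relays outperform mixtures in long channels

In the relay channel of Ref. [7], all molecules are passive, but no molecule can hop backward from a relay site. Place the relays at the multiples of $l$, where $l$ divides $L$. An elementary code is enough for the comparison.

**Corollary 3.** *For large $L$, the relay channel has capacity at least $1/(8l^{3/2}L^{1/2}\ln^2L)$. If $l=o(L^{1/3}/\ln^2L)$, its ratio to $\mathcal C_L$ tends to infinity for every fixed $0<f_a<1$.*

*Proof.* For a lone molecule, the passage times between successive relays are independent and have exponential tails on the scale $l^2$. Apart from the first passage, their mean is $\mu=l(l+1)/2$. Put $\Delta=l^{3/2}L^{1/2}\ln^2L$. By Bernstein's inequality, w.o.p. the molecule reaches site $il$ at a time within $\Delta$ of $i\mu$ after its firing, for every $i$.

Fire molecules only at multiples of $4\Delta$. Since $\mu\le\Delta$, each molecule has reached relay $i+1$, or the receiver, by the time its follower reaches relay $i-1$. W.o.p., the molecules never obstruct each other, and each detection identifies its firing slot.

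Using $L$ slots, each filled or empty, gives $2^L$ patterns with $t_0=(4+o(1))\Delta L$. Fact (F1) and the crude bound also hold with relays, so Lemma 6 applies. Taking $\delta=1/100$ gives the lower bound, and Theorem 1 gives the comparison. ∎

## IV. CONCLUSION

We have found the leading behavior of the capacity of a crowded active–passive channel, including its exact dependence on the active fraction. The result supports the view of Ref. [7] that crowding controls the efficacy of the channel, and it identifies the mechanism. Clusters of different sizes have different speeds, and a cluster that joins a slower one loses its timing information.

The ranking of the two transport mechanisms in long channels is the opposite of that proposed in Ref. [7]. Relays give every molecule the same mean speed, so travel times spread only as $\sqrt L$. In a mixture they spread in proportion to $L$, and any fixed fraction of passive molecules reduces the capacity to order $\ln L/L$.

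Our results are asymptotic at fixed $f_a$, and they do not locate the length at which relays take over. They concern continuous-time hopping. A discrete-time update in which a free active molecule moves without jitter is not covered, and we make no claim about the accuracy of the fits in Ref. [7] at the simulated lengths. It would be interesting to treat such updates, the crossover as $f_a\to1$, and channels that combine relays with mixtures.

## References

[1] S. Kadloor, R. S. Adve, and A. W. Eckford, IEEE Trans. NanoBiosci. **11**, 89 (2012).

[2] N. Farsad, Y. Murin, A. Eckford, and A. Goldsmith, Capacity limits of diffusion-based molecular timing channels, arXiv:1602.07757.

[3] C. Rose and I. S. Mian, Inscribed matter communication: Part I, arXiv:1606.05023.

[4] V. Anantharam and S. Verdú, IEEE Trans. Inf. Theory **42**, 4 (1996).

[5] R. Sundaresan and S. Verdú, IEEE Trans. Inf. Theory **52**, 2697 (2006).

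[6] S. Sarkar, M. Z. Ali, and S. Choubey, Phys. Rev. Research **5**, 013092 (2023).

[7] P. Dewan and S. Sarkar, Molecular communication in one-dimensional channels with active transport and crowding, arXiv:2410.19411.

[8] I. Benjamini, P. A. Ferrari, and C. Landim, Stochastic Process. Appl. **61**, 181 (1996).

[9] J. Krug and P. A. Ferrari, J. Phys. A **29**, L465 (1996).

[10] C. Kipnis, Ann. Probab. **14**, 397 (1986).

[11] V. Malyshev, M. Menshikov, S. Popov, and A. Wade, Dynamics of finite inhomogeneous particle systems with exclusion interaction, arXiv:2205.14990.

[12] M. Menshikov, S. Popov, and A. Wade, Dynamics for exclusion processes with random environments of particle jump rates, arXiv:2610.03206.

[13] F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).

[14] J. M. Hammersley, A few seedlings of research, in *Proc. Sixth Berkeley Symposium*, Vol. 1 (1972), p. 345.

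[15] J. B. Martin, Ann. Probab. **32**, 2908 (2004).

[16] P. L. Ferrari, J. Stat. Phys. **172**, 505 (2018); P. L. Ferrari and P. Nejjar, Statistics of TASEP with three merging characteristics, arXiv:1910.14083.

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
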